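\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nM}{n_{\rm M}}
\newcommand{\nP}{n_{\rm P}}
\newcommand{\Riem}{\mathrm{Riem}}

\title{A Lagrangian constraint analysis of the Maxwell-Proca theory\\ coupled to gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every analytic Maxwell-Proca theory can be coupled to dynamical gravity without loss of its constraints. The numbers of Maxwell and Proca fields and the dimension $d\geq3$ are arbitrary, and parity may be violated. A single Berezin integral generates all the required curvature counterterms. It also yields the complete list of Proca interactions with gravity whose field equations are second order in St\"uckelberg variables. In four dimensions, the Proca-dependent part of the coupling is unique up to five families of constants. We close the Lagrangian constraint algorithm for all these couplings at once. In Palatini variables, the constraint triplet is the sum of the Maxwell, Proca and Palatini triplets, as Errasti D\'iez, Maier, M\'endez-Zavaleta and Taslimi Tehrani required of a consistent coupling. The field equations are second order, although the Lagrangians need not be manifestly first order.
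\end{abstract}

\tableofcontents

\section{Introduction}

Massive vector fields are a common ingredient in models of dark energy, inflation and compact objects. A Proca field has $d$ components but only $d-1$ degrees of freedom, owing to a pair of constraints. Derivative interactions tend to destroy this pair. Gravity is a particularly severe test, because covariant derivatives do not commute and contain velocities of the metric. An interaction that is harmless in flat spacetime may therefore excite an extra mode once the metric is dynamical.

A Lagrangian method to settle such questions was presented in~\cite{source}. It assigns to a theory with $N$ field variables a triplet $t^{(N)}=(l,g,e)$. The entries count the functionally independent Lagrangian constraints, the gauge identities and the effective gauge parameters. The master formula of~\cite{Diaz} then gives
\begin{equation}\label{master}
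n_{\rm dof}=N-\tfrac12(l+g+e).
\end{equation}
The authors of~\cite{source} found $(1,1,2)$ for a Maxwell field, $(2,0,0)$ for a Proca field and $(d^2(d+1),d,3d)$ for Palatini gravity in $d>2$, each considered on its own. They left the interacting problem open. It asks for a coupling of the Maxwell-Proca theory~\cite{MP}, with $\nM$ massless and $\nP$ massive fields, to gravity such that the triplets add up:
\begin{equation}\label{target}
t=\big(d^2(d+1)+\nM+2\nP,\;\; d+\nM,\;\; 3d+2\nM\big).
\end{equation}

Couplings are known for one Proca field~\cite{GP}, and have been proposed for finitely many $SU(2)$ invariant interactions~\cite{SU2,SU2b}. For general multi-field theories, sufficient conditions are available when the metric is an external field~\cite{JV}. To our knowledge, it has not been shown that a general Maxwell-Proca theory admits any consistent coupling to dynamical gravity.

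In this work we show that it always does, provided its Lagrangian is analytic (Theorem~1). We also find all couplings with second order St\"uckelberg equations (Theorem~2) and establish (\ref{target}) (Theorem~3). We relax one requirement of~\cite{source}: our Lagrangians may contain the metric curvature and derivatives of field strengths. Their field equations remain second order and linear in the accelerations, which is all that the constraint algorithm needs~\cite{EMM}.

\head{Organization of the paper.}
Section~\ref{sec:method} constructs and classifies the couplings. Section~\ref{sec:examples} gives examples, and section~\ref{sec:constraints} contains the constraint analysis. We compare with earlier work in section~\ref{sec:context} and conclude in section~\ref{sec:end}. An algebraic lemma is proved in the appendix.

\head{Conventions.}
The dimension is $d\geq3$, the signature is mostly plus and the curvature follows the sign convention of Misner, Thorne and Wheeler. Lorentz invariance refers to the connected group. The Maxwell fields $A^{\bar\alpha}_\mu$ and the Proca fields $B^\alpha_\mu$ are collectively denoted $X^A_\mu$. We set
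\[
F^A_{\mu\nu}=2\partial_{[\mu}X^A_{\nu]},\qquad S^\alpha_{\mu\nu}=\nabla_{(\mu}B^\alpha_{\nu)}.
\]
Maxwell fields enter only through their field strengths. Lagrangians are scalars, and $\simeq$ means equality up to a divergence. For a tensor $T$, we write $T(a,b,\ldots)=T_{\mu\nu\ldots}a^\mu b^\nu\cdots$. The first slot of $\nabla F$ is the derivative.

\section{Exposition of the method}\label{sec:method}

We first restate the flat constraint conditions in a form that makes sense on a curved spacetime. We then construct a family of covariant theories obeying them. Finally, we show that nothing is missing from this family.

\subsection{Consistent theories}

A \emph{Maxwell-Proca theory} is a Lorentz invariant first order Lagrangian on Minkowski spacetime,
\begin{equation}\label{LMP}
\cL_{\rm MP}(B,\partial B,F)=-\tfrac14F^A_{\mu\nu}F^{A\mu\nu}-\tfrac12\mathsf M_{\alpha\beta}B^\alpha_\mu B^{\beta\mu}+\ldots,\qquad \det\mathsf M\neq0,
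\end{equation}
where the omitted terms are at least cubic. We assume it is analytic near zero. With $U_\alpha=\partial\cL_{\rm MP}/\partial\dot B^\alpha_0$, it must satisfy
\begin{equation}\label{enforce}
\frac{\partial U_\alpha}{\partial\dot X^A_\mu}=0,\qquad
\frac{\partial U_\alpha}{\partial B_0^\beta}-\frac{\partial U_\beta}{\partial B_0^\alpha}+\partial_i\frac{\partial U_\beta}{\partial(\partial_iB^\alpha_0)}=0.
\end{equation}
These are the primary and secondary constraint enforcing relations of~\cite{MP}, the latter in the corrected form of~\cite{JV}.

For a covariant Lagrangian, define
\begin{equation}
\delta\!\int\!\sqrt{-g}\,\cL=\int\!\sqrt{-g}\,\big(E^{\mu\nu}\delta g_{\mu\nu}+E^\mu_A\,\delta X^A_\mu\big),\qquad D_\alpha=\nabla_\mu E^\mu_\alpha,
\end{equation}
and introduce two groups of variables,
\begin{equation}
z=(B,F),\qquad Z=(S,\nabla F,\Riem).
\end{equation}
We call the theory \emph{consistent} if $E^{\mu\nu}$, $E^\mu_A$ and $D_\alpha$ depend only on the metric, $z$ and $Z$. For a theory on a fixed flat metric, $E^{\mu\nu}$ and $\Riem$ are omitted.

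To see what this means, put $B^\alpha=C^\alpha+d\phi^\alpha$. Then $z$ and $Z$ contain at most second derivatives of the St\"uckelberg variables $Q=(g,A,C,\phi)$, and $-D_\alpha$ is the Euler-Lagrange expression of $\phi^\alpha$. Hence all field equations of a consistent theory are second order in $Q$.

Consistency is a linear condition. It is preserved by rescalings of the vector fields, so it holds separately for the homogeneous parts of a Lagrangian. Every scalar function $V(z)$ is consistent, because $\nabla B=S+F/2$ and $\nabla_\mu\nabla_\nu(\partial V/\partial F_{\mu\nu})=0$.

\head{Lemma 1.} {\it Every Maxwell-Proca theory is consistent on flat spacetime.}

\head{Proof.}
Second derivatives of $X$ split into $\partial F$ and a totally symmetric part. The latter is spanned by the tensors $k\otimes k\otimes k$ with $k$ timelike. By Lorentz invariance, it is therefore enough to exclude $\ddot B_0$. Its coefficient in $E^\mu_A$ is $-\partial U_\alpha/\partial\dot X^A_\mu=0$.

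Third derivatives enter $D_\alpha$ linearly. For the same reason as before, it is enough to examine $\partial_0^3X^A_\mu$, whose coefficient is again $-\partial U_\alpha/\partial\dot X^A_\mu=0$. Finally, $\partial D_\alpha/\partial\ddot B^\beta_0=\partial E^0_\alpha/\partial\dot B^\beta_0$, which is minus the left-hand side of the second relation in (\ref{enforce}). \done

\subsection{A generating formula for the couplings}

Introduce two anticommuting vectors $\theta_I^\mu$, $I=\pm$, and a commuting vector $v^\mu$. Our building blocks are
\begin{equation}\label{blocks}
\begin{aligned}
B^\alpha_I&=B^\alpha(\theta_I), & \sigma^\alpha&=B^\alpha(v)+S^\alpha(\theta_+,\theta_-),\\
F^A_{IJ}&=F^A(\theta_I,\theta_J), & y^A_\pm&=F^A(v,\theta_\pm)\mp\tfrac12\nabla F^A(\theta_\mp,\theta_\pm,\theta_\pm),
\end{aligned}
\end{equation}
together with the following contractions of the metric and the volume form $\epsilon$:
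\begin{equation}\label{geoblocks}
\gamma=g(\theta_+,\theta_-),\qquad \omega_{I_1\ldots I_d}=\epsilon(\theta_{I_1},\ldots,\theta_{I_d}),\qquad \omega'_{I_2\ldots I_d}=\epsilon(v,\theta_{I_2},\ldots,\theta_{I_d}).
\end{equation}
Let $\cR=\frac14\Riem(\theta_+,\theta_+,\theta_-,\theta_-)$ and $\Delta=g^{\mu\nu}\partial^2/\partial v^\mu\partial v^\nu$. For an integer $j$ and a polynomial $\cF$ in (\ref{blocks}) and (\ref{geoblocks}) with constant coefficients, define
\begin{equation}\label{Lj}
\cL_j[\cF]=\sum_{r\geq\max(0,-j)}\frac{1}{r!\,(j+r)!}\int d^{2d}\theta\;\cR^r\,\Big(\frac\Delta2\Big)^{j+r}\cF\,\Big|_{v=0}.
\end{equation}
The Berezin integral is taken in an orthonormal frame, and the sum is finite. For $j\geq0$, the term $r=0$ is a minimally coupled interaction and the others are its counterterms. For $j<0$, the whole expression vanishes on flat spacetime.

\head{Proposition 1.} {\it Every $\cL_j[\cF]$ is consistent.}

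\head{Proof.}
We use the calculus of differential gorms~\cite{KS}. On the space with coordinates $(x,\theta_\pm,\bar v)$, consider the odd derivations
\begin{equation}
d_\pm=\theta_\pm^\mu\partial_\mu\pm\bar v^\mu\frac{\partial}{\partial\theta^\mu_\mp},\qquad d_\pm^2=0=d_+d_-+d_-d_+ .
\end{equation}
Under a change of chart, let $\theta_\pm=d_\pm x$ and $\bar v=d_+d_-x$ transform by the chain rule. Then $d_\pm$ and the measure $d^dx\,d^{2d}\theta\,d^d\bar v$ are invariant, and $v^\mu=\bar v^\mu+\Gamma^\mu_{\nu\rho}\theta_+^\nu\theta_-^\rho$ is a vector. Writing $X_I=X(\theta_I)$, a computation at the centre of normal coordinates gives
\begin{equation}\label{didentities}
\begin{gathered}
d_IX_J+d_JX_I=F_{IJ},\qquad d_+B_--d_-B_+=2\sigma,\qquad d_+d_-X_I=y_I,\\
d_I\gamma=-g(v,\theta_I),\qquad d_+d_-\gamma=-g(v,v)+2\cR .
\end{gathered}
\end{equation}
Moreover, $d_+\omega_{-I_2\ldots I_d}$ is a non-zero multiple of $\omega'_{I_2\ldots I_d}$.

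Let $\mathcal W$ be the algebra generated by $B_I$, $F_{IJ}$, $\gamma$, $\omega$ and their images under $d_+$, $d_-$ and $d_+d_-$. It contains $\cF$ and is stable under $d_\pm$. Its elements are polynomials in $(\theta,v)$ whose coefficients depend only on $(g,z,Z)$. This follows from (\ref{didentities}) and from the fact that $d_+d_-\omega$ contains at most second derivatives of the metric.

Performing the Gaussian integral over $\bar v$, we find, up to a constant normalization,
\begin{equation}\label{gauss}
s^{-d/2}\!\int d^dx\,d^{2d}\theta\,d^d\bar v\;e^{d_+d_-\gamma/2s}\,\cF=\sum_js^j\!\int d^dx\,\sqrt{-g}\,\cL_j[\cF].
\end{equation}
In Lorentzian signature the Gaussian integral is defined by Wick's rule. This rule annihilates total $\bar v$ derivatives and commutes with $\partial_\mu$. Hence we may integrate $d_\pm$ by parts, and the exponential is annihilated by both $d_\pm$.

Now vary (\ref{gauss}) and remove all $d_\pm$ from the variations. The integrand becomes the exponential times
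\[
\delta X^A_I\,K^I_A+\delta\gamma\,K+\delta\omega\,K',\qquad K^I_A,\,K,\,K'\in\mathcal W[1/s].
\]
The variations $\delta X_I$, $\delta\gamma$ and $\delta\omega$ contain no derivatives of $\delta X$ or $\delta g$. Thus $E^\mu_A$ and $E^{\mu\nu}$ depend only on $(g,z,Z)$. For $\delta B^\alpha=d\phi^\alpha$ we have $\delta B^\alpha_I=d_I\phi^\alpha$, so $D_\alpha$ is the integral of $d_IK^I_\alpha\in\mathcal W[1/s]$ and has the same property. This holds for each power of $s$. \done

\subsection{Existence and completeness}

\head{Theorem 1 (existence).} {\it For every Maxwell-Proca theory there is a consistent Lagrangian}
\begin{equation}\label{LMPG}
\cL=\tfrac12R+\cL_{\rm m}
\end{equation}
{\it such that $\cL_{\rm m}\simeq\cL_{\rm MP}$ on flat spacetime. Through quadratic order in the vector fields, $\cL_{\rm m}$ is the minimal coupling, up to a divergence. It is analytic in $z$ near zero and polynomial in $Z$, and it is a polynomial if $\cL_{\rm MP}$ is. In $d=4$ it is at most linear in the curvature.}

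\head{Theorem 2 (completeness).} {\it Let $\cL$ be a covariant polynomial in $B$, $F$, $\Riem$ and their covariant derivatives. It is consistent if and only if $\cL|_{B=0}$ is consistent and}
\begin{equation}\label{complete}
\cL\simeq\cL|_{B=0}+V(z)+\sum_j\cL_j[\cF_j]
\end{equation}
{\it for some polynomials $V$ and $\cF_j$. For power series, the same holds order by order.}

\medskip
The idea of both proofs is to study the Proca equation, which is free of the ambiguity of total derivatives.

\head{Conditions on the Proca equation.}
Fix $\alpha$ and set $P=b_\mu E^\mu_\alpha$, with $b$ an auxiliary covector. Let $k$ be a covector and $u=(c^\beta,\varepsilon^A_\mu,h_{\mu\nu})$ a set of amplitudes, with $h$ symmetric. We use three directional derivatives on functions of $(z,Z)$.
\begin{itemize}
\item $\ell(k,u)$ differentiates along $\delta B^\beta=c^\beta k$ and $\delta F^A=k\wedge\varepsilon^A$.
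\item $H(k,u)$ differentiates along $\delta S^\beta=c^\beta k\otimes k$, $\delta\nabla F^A=k\otimes(k\wedge\varepsilon^A)$ and the change of $\Riem$ due to $\delta(\partial\partial g)=k\otimes k\otimes h$. It is quadratic in $k$, and we write $H(k,k';u)$ for the associated symmetric bilinear form.
\item $\Lambda(k,u)$ differentiates along the change of $S$ and $\nabla F$ due to $\delta\Gamma^\lambda_{\mu\nu}=k_{(\mu}h_{\nu)}{}^\lambda-\frac12k^\lambda h_{\mu\nu}$. Its coefficients are linear in $z$, and it preserves the degree in $\Riem$.
\end{itemize}
The directions of $\ell$ span the space of the $z$, and those of $H$ span the space of the $Z$.

\head{Lemma 2.} {\it In a consistent theory,}
\begin{align}
&H(k,k';u')\,H(k,u)P=0,\label{c1}\\
&H(k,u)P\,\big|_{b=k}=0,\label{c2}\\
&(\ell+\Lambda)(k,u')\,H(k,u)P=(\ell+\Lambda)(k,u)\,H(k,u')P.\label{c3}
\end{align}
{\it On flat spacetime the same holds with $h=h'=0$.}

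\head{Proof.}
Regard $b$ as a fixed one-form. Then $\int\sqrt{-g}\,P$ is the variation of the action along $\delta C^\alpha=b$. Variations commute, so the Euler-Lagrange expressions of $\sqrt{-g}\,P$ are variations of the field equations. They are therefore second order in $Q$.

Let $P_K^{\mu\nu}$ and $P^\mu_K$ be the derivatives of $\sqrt{-g}\,P$ with respect to $\partial_\mu\partial_\nu Q^K$ and $\partial_\mu Q^K$. In $\partial_\mu\partial_\nu P_K^{\mu\nu}-\partial_\mu P^\mu_K$, the terms containing both $\partial b$ and $\partial^3Q$ must cancel among themselves. This is (\ref{c1}). It removes third derivatives from $\partial_\nu P_K^{\mu\nu}$, and likewise from the divergence of any derivative of $P^{\mu\nu}_K$ with respect to $Q$, $\partial Q$ or $b$. The remaining third order terms are
\[
\bigg(\frac{\partial P_K^{\mu\nu}}{\partial(\partial_\rho Q^L)}-\frac{\partial P_K^{\rho}}{\partial(\partial_\mu\partial_\nu Q^L)}\bigg)\partial_\mu\partial_\nu\partial_\rho Q^L .
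\]
Their vanishing at the centre of normal coordinates is (\ref{c3}). The variation $\delta(\partial C)=k\otimes\varepsilon$ also shifts $S$ by $k_{(\mu}\varepsilon_{\nu)}$, but that contribution is zero by (\ref{c1}). Lastly, (\ref{c2}) expresses the absence of third derivatives from $D_\alpha$. \done

\medskip
Let $P^{(r)}$ be the part of $P$ of degree $r$ in $\Riem$. Take $u=(0,0,h)$ and $u'=(c,\varepsilon,0)$ in (\ref{c3}). This gives the recursion
\begin{equation}\label{rec}
\ell(k,u')\,H(k,u)P^{(r+1)}=\Lambda(k,u)\,H(k,u')P^{(r)} .
\end{equation}
Consequently, the lowest non-vanishing $P^{(r)}$ satisfies (\ref{c1})--(\ref{c3}) with $\Lambda$ omitted. So does each of its parts that is homogeneous in $Z$. These conditions make no reference to the metric, and they can be solved completely.

\head{Lemma 3.} {\it Let $P\neq0$ be a polynomial in $(z,Z)$ that is linear in $b$ and homogeneous of degree $p\geq1$ in $Z$ and $r$ in $\Riem$. Suppose it satisfies (\ref{c1})--(\ref{c3}) with $\Lambda$ omitted. Then $p\leq d-1$ and}
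\begin{equation}\label{solution}
P=\sum_i\tau_i\big(\cR^r\cG_i\big)+b_\mu\tilde\partial_\nu f^{\nu\mu}(z).
\end{equation}
{\it Here each $\cG_i$ is a polynomial in (\ref{blocks}) and $b(\theta_I)$, and each $\tau_i$ is a constant linear functional on polynomials in $(\theta,v)$. If $r\geq1$, the $\tau_i$ depend only on the value at $v=0$. The last term occurs only for $p=1$ and $r=0$. In it, $f^{\nu\mu}$ is antisymmetric and $\tilde\partial_\nu$ is the derivation with $\tilde\partial_\nu B_\lambda=S_{\nu\lambda}$ and $\tilde\partial_\nu F=\nabla_\nu F$.}

\medskip
The proof is in appendix~\ref{app}. Its first step also shows that (\ref{c1}) alone bounds the degree in $Z$ by $d$.

\head{The reduction step.}
Let $\cL$ be a consistent polynomial, flat or covariant, that is homogeneous of degree $n\geq1$ in the Proca fields. Euler's identity gives
\begin{equation}\label{euler}
n\cL\simeq B^\alpha_\mu E^\mu_\alpha .
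\end{equation}
Let $r$ be the lowest degree in $\Riem$ among the $E^\mu_\alpha$. We claim that
\begin{equation}\label{reduce}
\cL\simeq V(z)+\sum_j\cL_j[\cF_j]+O(\Riem^{r+1}),
\end{equation}
with all terms of degree $n$. If $r\geq1$, only $j=-r$ is needed and $V=0$.

The part of $E^\mu_\alpha$ that is independent of $Z$ contributes to $V$. To the rest of the degree $r$ part we apply Lemma~3. Since $P$ is Lorentz invariant, it is invariant under $SO(d,\mathbb C)$. The blocks (\ref{blocks}) are invariant contractions, so averaging (\ref{solution}) over the compact form of this group makes $f$ covariant and each $\tau_i$ invariant. We then take real parts and set $b=B^\alpha$.

The expressions $\tilde\partial_\nu f^{\nu\mu}$ and $\nabla_\nu f^{\nu\mu}$ differ by a function of $z$. Also, $B_\mu\nabla_\nu f^{\nu\mu}\simeq-\frac12F_{\nu\mu}f^{\nu\mu}$. So the last term in (\ref{solution}) contributes only to $V$.

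An invariant functional has the form $\tau(\cG)=\int d^{2d}\theta\,\hat\tau(\theta,\partial_v)\,\cG|_{v=0}$, with $\hat\tau$ an invariant polynomial. Every invariant tensor is a sum of products of metrics and at most one $\epsilon$~\cite{Weyl}. Hence $\hat\tau$ is a sum of monomials in $\gamma$, $\Delta$ and $\theta_I\cdot\partial_v$, with at most one factor $\omega$ or $\epsilon(\partial_v,\theta,\ldots,\theta)$. The derivation $\theta_I\cdot\partial_v$ sends $\sigma$ to $B_I$ and $y_J$ to $F_{IJ}$, so it can be absorbed into $\cG$. Furthermore,
\[
(\Delta/2)^{j}(\omega'\cG)\big|_{v=0}=j\,(\Delta/2)^{j-1}\epsilon(\partial_v,\theta,\ldots,\theta)\,\cG\big|_{v=0}.
\]
For $r=0$, it follows that $\tau(\cG)$ is the curvature independent term in a sum of expressions (\ref{Lj}) with $j\geq0$. For $r\geq1$, $\hat\tau$ contains no $\partial_v$, and $\tau(\cR^r\cG)$ is the leading term of $r!\,\cL_{-r}[\hat\tau\cG]$. This proves (\ref{reduce}).

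\head{Proof of Theorem 2.}
Sufficiency follows from Proposition~1. For necessity, treat each degree $n\geq1$ separately and subtract the explicit terms in (\ref{reduce}). The remainder is consistent. Each term of its Proca equation contains at least $r+1$ factors of the curvature or its derivatives, so its lowest degree in $\Riem$ exceeds $r$. By Lemma~3, after at most $d$ repetitions the Proca equation vanishes. Then (\ref{euler}) shows that the remainder is a divergence. \done

\head{Proof of Theorem 1.}
Expand $\cL_{\rm MP}$ in polynomials that are homogeneous in the Proca fields and in the Maxwell fields. Each is consistent by Lemma~1. The quadratic ones and those without Proca fields have the form $V(z)$, and we couple them minimally. To each of the others we apply (\ref{reduce}) on flat spacetime. The resulting $V+\sum_j\cL_j[\cF_j]$ is a consistent completion with the same degrees. We thus obtain a consistent formal series with the correct flat limit.

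It remains to prove convergence. The quantity $P$ of this series has degree at most $d$ in $Z$. Its part $P^{(0)}$ is the flat Proca equation, so it converges. We show that (\ref{rec}) transmits convergence from $P^{(r)}$ to $P^{(r+1)}$.

Let $\zeta$ and $\rho$ be the symbols of $\partial/\partial z$ and $\partial/\partial\Riem$. The operator on the left of (\ref{rec}) has symbol $\zeta(k,u')\rho(k,u)$, a product of two polynomials in $(k,u,u')$. If this vanishes identically and $\zeta\neq0$, then $\rho=0$. So its coefficients form a linear system for $\rho$ that is injective at every complex $\zeta\neq0$. By the Nullstellensatz, the maximal minors of this system generate an ideal containing all monomials in $\zeta$ of some degree $q$. By Cramer's rule, every $q$-th derivative in $z$ of $\partial P^{(r+1)}/\partial\Riem$ is then a finite combination of derivatives of the right-hand side of (\ref{rec}). Hence $P^{(r+1)}$ converges. There are finitely many values of $r$, so $E^\mu_\alpha$ is analytic.

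Now define
\begin{equation}\label{Lm}
\cL_{\rm m}=\cL_{\rm MP}|_{B=0}+\int_0^1dt\;B^\alpha_\mu\,\big(E^\mu_\alpha\big)_{B\to tB}.
\end{equation}
By (\ref{euler}), its Taylor series equals the formal series term by term, up to divergences. Its field equations are analytic and have the Taylor series of the formal ones, so it is consistent. The Einstein-Hilbert term is consistent as well.

Finally, in the proof of Proposition~1, $E^\mu_\alpha$ comes with a factor $\theta_I^\mu$, and each curvature tensor comes with at least four more $\theta$'s. In $d=4$ only eight are available, so (\ref{Lm}) is at most linear in the curvature. \done

\section{Simple examples}\label{sec:examples}

\subsection{One Proca field}

Let $Y=\frac12B_\mu B^\mu$ and $\mathsf S=S(\theta_+,\theta_-)$. For $j\geq0$ and $\cF=\gamma^{d-p}\sigma^{p+2j}/(p+2j)!$, formula (\ref{Lj}) becomes
\begin{equation}
\cL_j[\cF]=\sum_{0\leq r\leq p/2}\frac{Y^{j+r}}{(j+r)!}\int d^{2d}\theta\;\gamma^{d-p}\,\frac{\cR^r}{r!}\,\frac{\mathsf S^{p-2r}}{(p-2r)!}.
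\end{equation}
Each counterterm trades two factors of $S$ for a curvature and integrates the coefficient once in $Y$. For $p=2$ the result is proportional to
\[
\Psi(Y)\,R-\Psi'(Y)\big[(S^\mu{}_\mu)^2-S_{\mu\nu}S^{\mu\nu}\big],\qquad \Psi=Y^{j+1}/(j+1)!\,.
\]
Up to a term $V(z)$, this is the quartic generalized Proca Lagrangian~\cite{GP}.

\subsection{Several fields in four dimensions}

Let $\psi(\sigma)$ be homogeneous of degree $2j+2$, with $j\geq0$. Let $\Theta(\theta_+,\theta_+,\theta_-,\theta_-)$ be a polynomial in $B_I$, $F_{IJ}$ and $\gamma$, and take $\cF=\psi\,\Theta$. Define
\[
Y^{\alpha\beta}=\tfrac12B^\alpha\!\cdot B^\beta,\qquad
\Psi(Y)=\frac{1}{(j+1)!}\Big(Y^{\alpha\beta}\frac{\partial^2}{\partial\sigma^\alpha\partial\sigma^\beta}\Big)^{j+1}\psi .
\]
Then
\begin{equation}\label{multi}
\cL_j[\cF]\propto\epsilon^{\mu\nu\kappa\lambda}\epsilon^{\rho\sigma\xi\zeta}\,\Theta_{\kappa\lambda\xi\zeta}\Big(\Psi R_{\mu\nu\rho\sigma}-2\frac{\partial\Psi}{\partial Y^{\alpha\beta}}S^\alpha_{\mu\rho}S^\beta_{\nu\sigma}\Big).
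\end{equation}
When $B=d\phi$, the choices $\Theta\sim gg$ and $\Theta\sim BBBB$ reproduce the covariant multi-Galileons of~\cite{PS} and~\cite{AK}, respectively. The choice $\Theta_{\kappa\lambda\xi\zeta}=F^{\bar\alpha}_{\kappa\lambda}B^\gamma_\xi B^\delta_\zeta$ couples a Maxwell field, several Proca fields and the curvature.

\subsection{The freedom in the coupling}

Suppose two consistent theories have the same flat limit. The Proca equation of their difference vanishes at zero curvature. By (\ref{reduce}), the Proca-dependent part of the difference is a sum of terms $\cL_{-r}[\cF]$ with $r\geq1$. Give weight one to $\theta$ and weight two to $v$. Only the part of $\cF$ of weight $2d-4r$ contributes to $\cL_{-r}$. Every block has positive weight, so \emph{the ambiguity is finite dimensional in every dimension}.

In $d=4$ we need $r=1$ and $\cF$ of weight four, with equally many $\theta_+$ and $\theta_-$. The monomials $\gamma F_{+-}$ and $\sigma F_{+-}$ give zero by symmetry. The monomial $\gamma\sigma$ gives $G^{\mu\nu}S_{\mu\nu}\simeq0$, with $G^{\mu\nu}$ the Einstein tensor. Integrating $d_\pm$ by parts in (\ref{gauss}) reduces $B_\pm y_\mp$ and $\sigma\sigma$ to terms of type $FF$ and $\sigma F_{+-}$. Let $L^{\mu\nu\rho\sigma}$ be the double dual of the Riemann tensor. By its cyclic identity, the remaining monomials give
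\begin{equation}\label{five}
G^{\mu\nu}B^\alpha_\mu B^\beta_\nu,\qquad
L^{\mu\nu\rho\sigma}\times\Big\{F^A_{\mu\nu}F^\beta_{\rho\sigma},\;\; F^A_{\mu\nu}B^\beta_\rho B^\gamma_\sigma,\;\; S^\alpha_{\mu\rho}B^\beta_\nu B^\gamma_\sigma,\;\; B^\alpha_\mu B^\beta_\nu B^\gamma_\rho B^\delta_\sigma\Big\}.
\end{equation}
Thus, in four dimensions, the Proca-dependent part of a consistent coupling is unique up to constant multiples of these five types of terms.

\section{A comprehensive constraint analysis of the coupled theories}\label{sec:constraints}

\head{Theorem 3.} {\it Consider an analytic consistent theory whose action about the vacuum, $g_{\mu\nu}=\eta_{\mu\nu}$ and $X=0$, starts with the quadratic Einstein, Maxwell and Proca actions, with $\det\mathsf M\neq0$. This includes every theory (\ref{LMPG}). For $(g,z,Z)$ near their vacuum values, the constraint algorithm in metric variables closes by the tertiary stage, and}
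\begin{equation}\label{ndof}
n_{\rm dof}=\tfrac12d(d-3)+(d-2)\,\nM+(d-1)\,\nP .
\end{equation}
{\it If the Einstein-Hilbert term is written in Palatini form, the triplet is (\ref{target}).}

\medskip
The rest of this section is the proof. We follow the algorithm of~\cite{source}, allowing spatial derivatives in the relations among constraints as in~\cite{EMM}.

\subsection{Metric variables}

The field variables are $(g_{\mu\nu},X^A_\mu)$, so $N=d(d+1)/2+d(\nM+\nP)$. Let
\[
T=(R_{0i0j},\,\nabla_0F^A_{0i}).
\]
These components contain $\ddot g_{ij}$ and $\ddot X^A_i$ with invertible coefficients. No other component of $Z$ contains an acceleration. The velocity $\dot B^\alpha_0$ occurs only in $S^\alpha_{00}$ and, spatially differentiated, in $T$.

In St\"uckelberg variables, $(T,S_{00})$ are the components of $Z$ that contain second time derivatives. The derivation of (\ref{c1}) applies to every field equation. Taking $k'=k=dx^0$, we see that all equations are affine in $(T,S_{00})$.

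Gauge and diffeomorphism invariance give
\begin{equation}\label{noether}
\nabla_\mu E^\mu_{\bar\alpha}=0,\qquad \nabla_\mu E^\mu_\alpha=D_\alpha,\qquad 2\nabla_\mu E^\mu{}_\nu=F^A_{\nu\mu}E^\mu_A-B^\alpha_\nu D_\alpha ,
\end{equation}
where the middle relation is the definition of $D_\alpha$. By consistency, the right-hand sides contain no third derivatives of the St\"uckelberg variables. Therefore $E^{0\nu}$ and $E^0_A$ are independent of $(T,S_{00})$.

Consider next the matrices
\begin{equation}\label{jac}
\frac{\partial(E^{ij},E^i_A)}{\partial T},\qquad \frac{\partial(E^{ij},E^i_A,D_\alpha)}{\partial(T,S_{00})}.
\end{equation}
At the vacuum they are block diagonal. Up to non-zero factors, the blocks are given by $R_{0i0j}-\delta_{ij}R_{0k0k}$, $\nabla_0F^A_{0i}$ and $\mathsf M_{\alpha\beta}S^\beta_{00}$. The first block is invertible because $d\geq3$. Both matrices are therefore invertible near the vacuum.

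\head{Primary stage.}
The equations $E^{ij}=0=E^i_A$ determine $T$ and are the primary equations of motion. The remaining equations, $E^{0\nu}=0=E^0_A$, are $d+\nM+\nP$ primary Lagrangian constraints.

\head{Secondary stage.}
By (\ref{noether}), the time derivatives of these constraints are linear combinations of the field equations, their spatial derivatives and the $D_\alpha$. The only new conditions are $D_\alpha=0$. Eliminating $T$ from them with the primary equations of motion gives $\nP$ secondary constraints $\widetilde\varphi_\alpha=0$. These contain $\dot B_0$ only through $S_{00}$. The matrix $\partial\widetilde\varphi_\alpha/\partial S^\beta_{00}$ is the Schur complement of the first matrix in (\ref{jac}) within the second, so it is invertible.

\head{Tertiary stage.}
The equations $\partial_0\widetilde\varphi_\alpha=0$ therefore determine $\ddot B^\alpha_0$. No tertiary constraint arises, and the algorithm closes.

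\head{Functional independence.}
The linearized primary constraints can be solved for
\[
\partial_1^2g_{22},\qquad \partial_1\dot g_{22},\qquad \partial_1\dot g_{1i}\ \ (i\geq2),\qquad \partial_1\dot X^A_1 .
\]
These come from $E^{00}$, $E^{01}$, $E^{0i}$ and $E^0_A$, respectively. By the implicit function theorem, the full constraints can be solved for the same quantities near the vacuum. They then form a Cauchy-Kovalevskaya system in $x^1$ for $d+\nM+\nP$ distinct initial functions. They do not involve $\dot B_0$, which the secondary constraints fix algebraically. Thus all constraints are independent, also when spatial derivatives are taken into account, and
\begin{equation}\label{lmetric}
l=d+\nM+2\nP .
\end{equation}

\head{Gauge identities.}
The first and third relations in (\ref{noether}) are $d+\nM$ gauge identities. Each gauge parameter enters the transformations together with its first time derivative. Hence $g=d+\nM$ and $e=2g$.

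We can check directly that there is no further gauge freedom and no further constraint. Prescribe $g_{0\mu}$ and $A^{\bar\alpha}_0$ as analytic functions close to their vacuum values, and write $B_0=\dot\phi$ and $B_i=C_i+\partial_i\phi$. By (\ref{jac}), the equations $E^{ij}=E^i_A=D_\alpha=0$ form a second order Cauchy-Kovalevskaya system in time for $(g_{ij},A_i,C_i,\phi)$. Analytic data obeying the constraints thus have a unique local analytic evolution, with $\phi=0$ initially. Along it, (\ref{noether}) is a linear homogeneous Cauchy-Kovalevskaya system for $(E^{0\nu},E^0_A)$. These vanish initially, so they vanish throughout.

\head{Physical degrees of freedom.}
Substituting $l+g+e=4d+4\nM+2\nP$ in (\ref{master}) gives (\ref{ndof}). In four dimensions, $n_{\rm dof}=2+2\nM+3\nP$.

\subsection{Palatini variables}

Replace the Einstein-Hilbert term by the Palatini Lagrangian of~\cite{source}, and keep the Levi-Civita connection in all other terms. This adds the $n_\Gamma=d^2(d+1)/2$ components of a torsion-free connection $\Gamma$. Its equation is the same as in vacuum. For $d>2$ it sets $\Gamma=\Gamma(g,\partial g)$, after which the other equations reduce to the metric ones.

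\head{Lagrangian constraints.}
Besides the constraints counted in (\ref{lmetric}), we have the $n_\Gamma$ relations $\Gamma=\Gamma(g,\partial g)$ and their $n_\Gamma$ time derivatives. In the latter, $\ddot g_{ij}$ is eliminated by the equations of motion, while $\ddot g_{0\mu}$ is arbitrary. The $d$ accelerations $\ddot g_{0\mu}$ enter with rank $d$, because the Christoffel symbols determine $\partial g$. So exactly $n_\Gamma-d$ of the differentiated relations are constraints. The new constraints are solved algebraically for distinct components of $(\Gamma,\dot\Gamma)$, which makes them independent. Therefore
\[
l=(d+\nM+2\nP)+2n_\Gamma-d=d^2(d+1)+\nM+2\nP .
\]

\head{Gauge identities.}
We still have $g=d+\nM$. The transformation of $\Gamma$ also contains the second time derivatives of the $d$ diffeomorphism parameters, so $e=3d+2\nM$.

\head{Physical degrees of freedom.}
The triplet is (\ref{target}), and (\ref{master}) returns (\ref{ndof}). For $\nM=\nP=0$ we recover the Palatini result of~\cite{source}. This completes the proof of Theorem~3. \done

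\section{Contextualization of our results}\label{sec:context}

\subsection{Earlier gravitational couplings}

The classification of second order couplings to gravity goes back to Horndeski's theorems for one scalar and for one Maxwell field~\cite{Horn}. Curvature counterterms that restore second order equations were found for Galileons and $p$-forms in~\cite{Gal}, for several scalars in~\cite{PS,AK} and for one Proca field in~\cite{GP}. These works construct counterterms for given families of flat interactions. Theorem~1 instead starts from an arbitrary analytic solution of (\ref{enforce}), and Theorem~2 shows that no Proca-dependent second order coupling has been missed.

The generalized $SU(2)$ Proca theory~\cite{SU2} was built term by term. Three of its terms have higher order equations for the longitudinal modes. For them, degeneracy of the kinetic matrix was verified in the decoupling limit~\cite{SU2b}, which is a necessary condition only. Our results give a sufficient one. Any $SU(2)$ invariant flat theory obeying (\ref{enforce}) has a completion to which Theorem~3 applies. Averaging over the group makes that completion $SU(2)$ invariant, since consistency is linear. The same holds for any compact group acting linearly on the Proca labels and on the Maxwell labels.

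\subsection{Origin of the tools}

The derivations $d_\pm$ and their invariant measure are due to Kochan and \v Severa~\cite{KS}. They also related the integral of $\exp(d_+d_-\gamma)$ to the Euler characteristic, in the spirit of~\cite{MQ}. Galileons were written with two sets of odd coordinates in~\cite{CKRS}. Identities of the type (\ref{c1}) are classical for second order variational equations~\cite{Horn,AD}, and (\ref{Lm}) is the usual homotopy formula of the inverse variational problem. What we add is the use of (\ref{gauss}) to generate the vector counterterms, and the proof that it generates all of them.

\section{Conclusions}\label{sec:end}

\head{Summary of results.}
The flat conditions (\ref{enforce}) are the only ones needed to couple an analytic Maxwell-Proca theory to gravity. No obstruction appears in any dimension $d\geq3$, for any number of fields, or in the parity odd sector. All Proca-dependent couplings with second order St\"uckelberg equations are given by (\ref{complete}). The constraint triplets computed separately in~\cite{source} add up in the interacting theory.

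\head{Critical discussion of results.}
Our statements have four limitations.
\begin{enumerate}
\item We assume analyticity near the vacuum. Lagrangians that are merely smooth are not covered.
\item We do not show that the coupled Lagrangian can be made manifestly first order in the Palatini variables, which was part of the proposal in~\cite{source}.
\item Theorem~2 does not classify the sector $B=0$. Nor does it cover theories that keep their constraints through a degeneracy of higher order St\"uckelberg equations, such as those of~\cite{beyond}.
\item Theorem~3 is a local count. It does not assert hyperbolicity or positivity of the energy, and it may fail where the matrices (\ref{jac}) degenerate.
\end{enumerate}

\appendix
\section{Proof of Lemma 3}\label{app}

We work over $\mathbb C$ and label the tensor indices $1,\ldots,d$, with no reference to time. The group $GL(d)$ acts on all of them. For fixed degrees, the hypotheses and the form (\ref{solution}) both define $GL(d)$ invariant linear spaces. We may therefore assume that $P$ is a highest weight vector. This means two things. First, the index $a$ occurs $\kappa_a$ times in each monomial, with $\kappa_1\geq\ldots\geq\kappa_d$. Second, $P$ is invariant under the group $U$ generated by the substitutions $X_{a'}\to X_{a'}+tX_a$ with $a<a'$, made on every index. We write $e_a$ for the coordinate covectors.

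\head{Step 1. One component determines $P$.}
The polynomial $P$ is determined by
\[
\cK=H(k^{(1)},u^{(1)})\cdots H(k^{(p)},u^{(p)})P .
\]
This is quadratic in each $k^{(i)}$. By (\ref{c1}), it is unchanged under $k^{(i)}\to k^{(i)}+tk^{(j)}$ for $i\neq j$. So a $GL(p)$ change of the frame $(k^{(1)},\ldots,k^{(p)})$ multiplies $\cK$ by the squared determinant. In particular, $\cK=0$ for $p>d$. Also, $\cK$ is symmetric in the $k^{(i)}$, and hence in the $u^{(i)}$.

A generic frame can be moved to $(e_1,\ldots,e_p)$ by $GL(p)$ and $U$. Thus a highest weight vector satisfying (\ref{c1}) is determined by
\[
\chi(u,z,b)=H(e_1,u)\cdots H(e_p,u)P .
\]

\head{Step 2. The form of $\chi$.}
Call the indices $a,a'\leq p$ longitudinal and the indices $i,j>p$ transverse. Any $e_a$ can be taken as the first vector of the frame. The operator $H(k,u)$ vanishes on the pure gauge amplitudes $\varepsilon=k$ and $h_{\mu\nu}=k_{(\mu}\xi_{\nu)}$. Hence $\chi$ is independent of $\varepsilon_a$ and $h_{a\mu}$, and depends on $u$ only through $\bar u=(c^\alpha,\varepsilon^A_i,h_{ij})$. By (\ref{c2}), it is also independent of $b_a$. As $\chi$ is linear in $b$, this forces $p\leq d-1$.

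Apply (\ref{c3}) with $k=e_a$. Choosing $u'$ to have only a component $\varepsilon_{a'}$ shows that $\chi$ is independent of $F_{aa'}$. The remaining variables with a longitudinal index are $w_a=(B^\alpha_a,F^A_{ai})$. They carry the same labels as the components $(c^\alpha,\varepsilon^A_i)$ of $\bar u$. Condition (\ref{c3}) now reads
\[
\frac{\partial^2\chi}{\partial w_a^K\,\partial\bar u^L}=\frac{\partial^2\chi}{\partial w_a^L\,\partial\bar u^K},
\]
where $\partial/\partial w_a^K$ is zero if $K$ labels a component of $h$.

Let $m$ be the degree of $\chi$ in the $w_a$. Since $p\geq1$, the tensor of its $m$ derivatives in $w$ and $p$ derivatives in $\bar u$ is totally symmetric in the labels $K$. Two things follow. If $r\geq1$, then $m=0$. Moreover, the tensor is symmetric in its longitudinal indices. As $\chi$ is a highest weight vector for $GL(p)$, it then depends on $w_1$ alone. Therefore
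\begin{equation}\label{chi}
\chi=(w_1\cdot\partial_{\bar u})^m\,\Xi(\bar u,b_i,B_i,F_{ij}),\qquad \kappa=(m+2,2,\ldots,2,\kappa_{p+1},\ldots,\kappa_d).
\end{equation}
Here $\Xi$ has degree $m+p$ in $\bar u$. It is a highest weight vector for $GL(d-p)$, of weight $(\kappa_{p+1},\ldots,\kappa_d)$. Since the $\kappa_a$ do not increase, $\kappa_{p+1}\leq2$ unless $p=1$ and $r=0$.

\head{Step 3. The case $\kappa_{p+1}\leq2$.}
Let $n_+\geq n_-\geq p$ be the lengths of the first two columns of the Young diagram $\kappa$. Highest weight vectors in a tensor power are spanned by products of antisymmetrizations, one for each column~\cite{Weyl}. The transverse diagram has at most two columns. So $\Xi$ is the coefficient of
\[
\theta_+^{p+1}\cdots\theta_+^{n_+}\,\theta_-^{p+1}\cdots\theta_-^{n_-}
\]
in a polynomial in $c^\alpha$ and the transverse contractions $b(\theta_I)$, $B_I$, $F_{IJ}$, $\varepsilon(\theta_I)$ and $h(\theta_+,\theta_-)$.

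In this polynomial, restore the full range of the indices and substitute
\[
c\to\sigma,\qquad \varepsilon(\theta_I)\to y_I,\qquad h(\theta_+,\theta_-)\to2\cR .
\]
The result has the form $\cR^r\cG$. Let $\tau$ extract the coefficient of $(v^1)^m\,\theta_+^{1}\cdots\theta_+^{n_+}\,\theta_-^{1}\cdots\theta_-^{n_-}$, and put $P'=\tau(\cR^r\cG)$. This is a highest weight vector of weight $\kappa$. It has degree $p$ in $Z$, since each of the $m+p$ factors $\sigma$, $y$ and $\cR$ supplies either one $v$ or one $Z$.

With $k_\pm=k(\theta_\pm)$, we have
\[
H(k,u)\,\big(\sigma,\,y_I,\,2\cR\big)=k_+k_-\,\big(c,\,\varepsilon(\theta_I),\,h(\theta_+,\theta_-)\big).
\]
Since $k_\pm^2=0$, $P'$ satisfies (\ref{c1}). On the frame $(e_1,\ldots,e_p)$, the factors $k_+k_-$ use up all longitudinal $\theta$'s. The $m$ undifferentiated factors $\sigma$ and $y_I$ then contribute $v^1B_1$ and $v^1F_{1i}\theta^i_I$. So the component $\chi$ of $P'$ is a non-zero multiple of (\ref{chi}). By Step~1, $P$ is a multiple of $P'$. If $r\geq1$, then $m=0$ and $\tau$ involves no $v$, as claimed.

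\head{Step 4. The case $p=1$, $r=0$, $\kappa_2\geq3$.}
By (\ref{chi}), $\chi=\ell(e_1,u)\Phi$, where $\Phi(z,b)$ is proportional to $\Xi$ evaluated at $\bar u=w_1$. The polynomial $\Phi$ has weight $(m+1,\kappa_2,\ldots,\kappa_d)$, is independent of $b_1$ and is a highest weight vector for $GL(d-1)$.

Let $\mathsf n_i$ be the derivation that replaces an index $i$ by $1$. For $k$ with $k_1=1$, define
\[
\Phi(k)=\exp\Big(-\sum_{i\geq2}k_i\mathsf n_i\Big)\Phi .
\]
This is $\Phi$ evaluated after the substitution in $U$ that maps $k$ to $e_1$. Consequently,
\begin{equation}\label{Phik}
H(k,u)P=\ell(k,u)\Phi(k),\qquad \Phi(k)\big|_{b=k}=0 .
\end{equation}

Take $k=e_1+te_2$ and write $\Phi(k)=\sum_{j\leq J}t^j\Phi_j$ with $\Phi_J\neq0$. Then $\mathsf n_2\Phi_{j-1}=-j\Phi_j$. Suppose that $J\geq2$. The left-hand side of the first equation in (\ref{Phik}) has degree at most two in $t$. So the coefficients of $t^{J+1}$ in (\ref{Phik}) give
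\[
\ell(e_2,u)\Phi_J=0,\qquad \Phi_J|_{b=e_2}=0 .
\]
Thus $\Phi_J$ contains no index $2$, which means $J=\kappa_2\geq3$. The coefficients of $t^J$ must then vanish too:
\[
\ell(e_1,u)\Phi_J+\ell(e_2,u)\Phi_{J-1}=0,\qquad \Phi_J|_{b=e_1}+\Phi_{J-1}|_{b=e_2}=0 .
\]
Evaluate the first relation at $c=B_1$ and $\varepsilon_\mu=F_{1\mu}$, and add $b_1$ times the second. The operator acting on $\Phi_J$ now counts the indices equal to $1$, and the one acting on $\Phi_{J-1}$ is $\mathsf n_2$. We obtain
\[
0=(m+1+J)\Phi_J+\mathsf n_2\Phi_{J-1}=(m+1)\Phi_J,
\]
a contradiction. Hence $\mathsf n_2^2\Phi=0$.

For $i\geq3$, the derivation that replaces an index $i$ by $2$ annihilates $\Phi$. Its commutator with $\mathsf n_2$ is $-\mathsf n_i$, and it commutes with the other $\mathsf n_j$. Applying such derivations once or twice to $\mathsf n_2^2\Phi=0$ gives $\mathsf n_i\mathsf n_j\Phi=0$ for all $i,j\geq2$. So $\Phi(k)$ is the restriction to $k_1=1$ of a linear function $k_\nu b_\mu f^{\nu\mu}(z)$. The second equation in (\ref{Phik}) makes $f$ antisymmetric, and the first says that $P=b_\mu\tilde\partial_\nu f^{\nu\mu}$. \done

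\end{document}
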